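# Deflection and trapping of vortex pairs by a core-sized impurity in a Bose-Einstein condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of the two-dimensional Gross-Pitaevskii equation show that a vortex-antivortex pair which meets a small impurity flies by, goes around it, or is trapped. We prove that all three scenarios occur in the full equation, sound included, for every smooth, localized, repulsive radial impurity, provided that the pair separation $d$ is large. We also obtain the deflection angle in closed form. At leading order the impurity enters through a single area $\alpha$. The transition between fly-by and go-around occurs at impact parameter $|h|\simeq d/2+\frac32(\alpha d/2\pi)^{1/3}$, and around it the deflection follows a universal hypergeometric curve. At the transition, the impurity can hold one vortex while the other completes any prescribed number of orbits.

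## I. Introduction

Griffin, Stagg, Proukakis and Barenghi [1] simulated vortex-antivortex pairs aimed at a density dip of about the size of a vortex core. Their purpose was to separate scattering by a density inhomogeneity from scattering by circulation. They observed three outcomes, which they named fly-by, trapping and go-around, and measured the deflection angle $\theta$ against the impact parameter $h$ in several cases. This leaves open which law governs $\theta$, where one scenario ends and the next begins, and which features of the impurity matter.

Analytical work on these questions starts from point-vortex models. Such models describe pairs scattered by a hard disc [2] or by circular topography [3], and images give an inverse-cube velocity for a vortex far from a defect [4]. Closest to our problem, Bellettini, Ortu and Penna [5] distinguished fly-by from go-around analytically for massive point vortices and a hard disc. The pinning of a single vortex in a stream was studied in Ref. [6]. In these works the reduced models are assumed, obtained variationally, or tested against simulations.

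Rigorous derivations of vortex motion from the Gross-Pitaevskii equation (GPE) cover homogeneous condensates [7,8] and backgrounds which vary over distances much longer than the core [9,10]. To our knowledge none covers a core-sized impurity. Its effect on a typical trajectory vanishes in the point-vortex limit, so the motion must be controlled at second order in the ratio of core size to pair size.

Here we provide that control, and deduce the three scenarios and the function $\theta(h)$ from the GPE itself. The impurity need not be weak or slowly varying. We combine the excess-energy method of Ref. [7] with the stability theorem for a single vortex [11] and a sharp estimate of the force which sound exerts on the impurity.

## II. Model

We measure lengths in units of the healing length $\xi$, as in Ref. [1], and consider

$$i\partial_t\psi=\left(-\tfrac12\nabla^2+V+|\psi|^2-1\right)\psi \tag{1}$$

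in the whole plane. We write $\mathbf x=(x,y)$ and $\mathbf x^\perp=(-y,x)$. The potential $V\ge0$ is fixed, smooth, radial and not identically zero, and it decays exponentially with all its derivatives. Sums of repulsive Gaussians are examples.

Let $\eta$ be the vortex-free ground state. It satisfies $0<\eta\le1$ and tends to $1$ exponentially. A slow stream $b$ past the impurity has phase $b\cdot(\mathbf x+\zeta)$, where $\nabla\cdot[\eta^2(e_k+\nabla\zeta_k)]=0$ and $\nabla^n\zeta=O(|\mathbf x|^{-1-n})$. We define the polarizability

$$\alpha=N_0+\int\eta^2|\nabla\zeta_1|^2>0,\qquad N_0=\int(1-\eta^2). \tag{2}$$

This is the displaced mass plus the added mass; a hard disc of radius $R$ would give $2\pi R^2$. The equation for $\zeta$ implies $\int(1-\eta^2)\partial_k\zeta_l=(\alpha-N_0)\delta_{kl}$.

Let $\Psi=f(|\mathbf x|)e^{i\arg\mathbf x}$ be the standard vortex, for which $f^2=1-1/(2|\mathbf x|^2)+O(|\mathbf x|^{-4})$. For a vortex at $a_1$ and an antivortex at $a_2$, put $\Psi_1=\Psi(\mathbf x-a_1)$, $\Psi_2=\bar\Psi(\mathbf x-a_2)$, $f_j=|\Psi_j|$ and $v_j=\nabla\arg\Psi_j$. The total flow is $v=v_1+v_2=\nabla\Phi$. The free pair moves with velocity $c=v_2(a_1)=v_1(a_2)$, and the flow at the impurity is $b=v(0)$. Our reference state is

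$$U_a=Ae^{i(\Phi+b\cdot\zeta)},\qquad A=f_1f_2\left(1-\tfrac12f_1^2f_2^2\Sigma\right),\qquad \Sigma=v_1\cdot v_2-c\cdot v. \tag{3}$$

The small corrections $\Sigma$ and $b\cdot\zeta$ remove the burst of sound which a bare product of vortices would emit.

The initial condition is $\psi=\eta U_a$ with $a_j=(x_j,Md)$, where $x_{1,2}=h\pm d/2$ and $M\ge1$. The pair then travels in the negative $y$ direction with speed $1/d$. By the standard Cauchy theory [12], the solution is smooth and global, and $\psi(t)-\psi(0)\in H^2$ depends continuously on $t$ and $h$.

Following Ref. [13] we write $\psi=\eta u$. We define the vortex positions as coarse-grained zeros of $u$:

$$\int k(\mathbf x-a_j)\,\frac{\Psi_j}{U_a}\,u=0,\qquad j=1,2. \tag{4}$$

Here $k$ is a smooth, radially decreasing bump of unit mass, supported in the unit disc. The map $e\mapsto\int k\,e\cdot\nabla\Psi$ is invertible, so Eq. (4) determines $a$ locally and continuously while $u$ is close to a state of the form (3).

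The deflection $\theta$ is the anticlockwise angle through which $a_1-a_2$ has turned, which is the sign convention of Ref. [1]. Reflection gives $\theta(-h)=-\theta(h)$. We therefore take $-h_0d\le h\le0$, with $h_0>1/2$ fixed.

## III. Scattering scenarios

Define

$$\ell=\Big(\frac{\alpha d}{2\pi}\Big)^{1/3},\qquad \beta=\frac{h+d/2}{\ell},\qquad r_0=|h+d/2|+\ell. \tag{5}$$

The length $r_0$ is the range of the encounter. We read $\theta$ at time $T=Md(d+r_0)$, when a free pair would be a distance $Mr_0$ beyond the impurity.

**Theorem.** *Let $d\to\infty$. In statements 1 and 3, and in Eqs. (6) and (7), we then let $M\to\infty$.*

1. **Fly-by scenario.** *If $\beta$ has a limit in $[-\infty,-3/2)$, the two vortices pass on the same side of the impurity and leave as a pair.*

2. **Trapping scenario.** *Fix $M$, $\epsilon>0$ and a positive integer $N$. For all large $d$ there is an open interval of impact parameters, contained in $|\beta+3/2|<\epsilon$, with the following property. The vortex stays at a distance between $(1-\epsilon)\ell$ and $(1+\epsilon)\ell$ from the impurity while the antivortex circles it $N$ times at distance $d(1+o(1))$.*

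3. **Go-around scenario.** *If $\beta$ has a limit in $(-3/2,\infty]$, the two vortices pass on opposite sides of the impurity and leave as a pair.*

*If $|\beta|\to\infty$, then up to an error $o(r_0^{-2})$,*

$$\theta=\begin{cases}\dfrac{\alpha d^2\,(3h^2-d^2/4)}{8h^2\,(h^2-d^2/4)^2},& h<-d/2,\\[3mm] \dfrac{\alpha\, d\,h}{2\,(h^2-d^2/4)^2},& -d/2<h\le0.\end{cases} \tag{6}$$

*If $\beta$ has a finite limit other than $-3/2$, then*

$$\theta=\frac{\ell}{d}\,[\Theta(\beta)+o(1)],\qquad \Theta(\beta)=-\int_{\nu_0}^\infty\frac{(2\beta\nu+1)\,d\nu}{\nu^2\sqrt{4\nu^3-(2\beta\nu+1)^2}}, \tag{7}$$

*where $\nu_0$ is the largest root of the cubic. For $\beta<-3/2$ and for $\beta>0$,*

$$\Theta(\beta)=-\frac{\pi\,\mathrm{sgn}\,\beta}{2\beta^2}\;{}_2F_1\!\left(\tfrac23,\tfrac43;2;-\frac{27}{8\beta^3}\right). \tag{8}$$

*On $-3/2<\beta\le0$, the function $\Theta$ is the analytic continuation of the branch $\beta>0$.*

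We first state the equations of motion, which are proved in the appendices, and then derive the theorem from them.

### A. Equations of motion

Put $r=|a_1|$ and $d_a=|a_1-a_2|$. We measure the amount of sound by

$$\mathcal N=\inf\left\{\|\nabla\varphi\|_{H^1}^2+\|w\|_{H^1}^2:\ u=e^{i\varphi}(U_a+w),\ \varphi\text{ real}\right\}. \tag{9}$$

This quantity is continuous in time and vanishes at $t=0$. Below, $C$ and the constants implied by $O$ and $\lesssim$ are independent of $d$ and $h$.

We call an interval $[0,t_*]$ with $t_*\lesssim d^2$ *regular* if, throughout it,

$$\ell/4\le r\lesssim d,\qquad |a_2|\ge d/4,\qquad |d_a-d|\le d\,r^{-7/4},\qquad \mathcal N\le r^{-2}. \tag{10}$$

Then $d\lesssim r^3$, so $\ln d$ is smaller than any positive power of $r$. The interaction energy and the force on the pair are

$$W=-\frac\alpha2|b|^2=-\frac{\alpha\,d_a^2}{2|a_1|^2|a_2|^2},\qquad F=-(\nabla_{a_1}+\nabla_{a_2})W=-\frac\alpha2\nabla|v|^2\Big|_{\mathbf x=0}. \tag{11}$$

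**Proposition.** *On a regular interval, for large $d$, there is a Lipschitz function $p(t)$, the smoothed momentum, with the following properties. Let*

$$D=2\pi\ln\frac{|p(0)|}{|p|}+W(a(0))-W(a)$$

*be the energy which the vortices have lost. Then*

$$C^{-1}\mathcal N-Cr^{-5/2}\le D\le C\mathcal N+Cr^{-5/2}, \tag{12}$$

$$a_1-a_2=p^\perp/2\pi+O(r^{-1}\ln d), \tag{13}$$

$$|\dot p-F|\le\Big(\frac{9}{4r}+\frac Cd\Big)|D|+Cr^{-7/2}, \tag{14}$$

$$\Big|a_2(t)-a_2(t')-\int_{t'}^tc\,dt\Big|\lesssim1+\int_{t'}^t\frac{dt}{rd}, \tag{15}$$

$$|a_2|^2-|a_1|^2=-2hd+O\Big(d+\int_0^t\mathcal N\,dt\Big). \tag{16}$$

*The angle between $a_1-a_2$ and $p^\perp$ is $O\big((\sqrt{\mathcal N\ln d}+r^{-3/2})/d\big)$.*

Equations (12) and (13) give $|d_a-d|\lesssim dr^{-2}+r^{-1}\ln d$, so the third condition in (10) always holds strictly. We maintain the other conditions by continuity, showing that they too hold strictly wherever they are assumed.

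### B. The approach

Let $c_p=2\pi p/|p|^2$ and introduce the smoothed positions

$$q_2=a_2(0)+\int_0^tc_p\,dt,\qquad q_1=q_2+p^\perp/2\pi. \tag{17}$$

By (13) and (15), $|a-q|\lesssim1+\int dt/(rd)$. In this subsection and the next, that bound is $O(\ln d)$.

Let $\tilde D$ be $D$ with $W(a)$ replaced by $W(q)$, so that $\tilde D=D+O(r^{-3}\ln d)$. Differentiation gives

$$\frac{d\tilde D}{dt}=-c_p\cdot(\dot p-F)-\frac1{2\pi}\nabla_{a_1}W\cdot\dot p^\perp,$$

with $F$ and $W$ evaluated at $q$. Since $\nabla_{a_1}W\cdot F^\perp=-\nabla_{a_1}W\cdot(\nabla_{a_2}W)^\perp=O(r^{-4}d^{-2})$, Eq. (14) yields

$$\Big|\frac{d\tilde D}{dt}\Big|\le\Big(\frac{1+o(1)}d+\frac C{r^3}\Big)\Big[\Big(\frac9{4r}+\frac Cd\Big)|\tilde D|+Cr^{-7/2}\Big]. \tag{18}$$

Let $y=Md-t/d$ be the ordinate of a free pair. Consider first $y\ge Kr_0$, where $K$ is a large constant, and assume $|a_1-(x_1,y)|\le r_0$. Then $r=y(1+O(1/K))$ and $|\dot p|\lesssim y^{-3}$. Integration gives

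$$|p-p(0)|\lesssim \frac d{y^2},\qquad a_2=(x_2,y)+O(\ln d),\qquad a_1=(x_1,y)+O\Big(\frac d{y^2}+\ln d\Big). \tag{19}$$

This improves the assumption, because $d/y^2\lesssim r_0/K^2$. For large $K$, Eq. (18) now reads

$$|d\tilde D/dy|\le(2.4/y+C/d)|\tilde D|+Cy^{-7/2}.$$

Since $2.4<5/2$, Gronwall's inequality gives

$$|\tilde D|\lesssim d^{-5/2}(d/y)^{2.4}+\int_y^{Md}(y'/y)^{2.4}\,y'^{-7/2}\,dy'\lesssim y^{-5/2}.$$

Hence $\mathcal N\lesssim r^{-5/2}$, and the approach is regular. The numerical coefficient in (14) is essential here: it limits how much the advancing vortex can amplify sound between itself and the impurity.

### C. Fly-by and go-around

Now continue until $y=-M'r_0$, for any fixed $M'$. As long as $r$ is comparable with $r_0$, this stage adds only $O(1)$ to $\int dt/(rd)$. Equations (18) and (12) then give $|D|+\mathcal N\lesssim r_0^{-5/2}$. Therefore $\dot p=F+O(r^{-7/2})$, and (19) holds with $r_0$ in place of $y$ in the error terms. By the last statement of the proposition,

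$$\theta=\frac1{2\pi d}\int_0^TF_x\,dt+o(r_0^{-2}). \tag{20}$$

*The case $|\beta|\to\infty$.* Here $d/r_0^2=o(r_0)$, so the vortices remain within $o(r_0)$ of their free paths. This confirms regularity and identifies the scenario. It also allows us to evaluate (20) on the free paths. Extending these to infinity costs $O((Mr_0)^{-2})$, and

$$\int_{-\infty}^\infty W\,dt=-\frac{\alpha d^3}2\int_{-\infty}^{\infty}\frac{dy}{(x_1^2+y^2)(x_2^2+y^2)}=-\frac{\pi\alpha d^3}{2|x_1x_2|(|x_1|+|x_2|)}.$$

Applying $-(2\pi d)^{-1}\partial_h$ gives Eq. (6).

*The case of bounded $\beta$.* For $r\lesssim\ell$ we have $F=-\alpha a_1/r^4+o(r^{-3})$. Put $z=q_1/\ell$ and $\tau=-y/\ell$. By (17) and (19), $z$ converges locally uniformly to the solution of

$$\frac{dz}{d\tau}=(0,-1)-\frac{z^\perp}{|z|^4},\qquad z=(\beta,-\tau)+O(\tau^{-2})\ \text{ as }\tau\to-\infty. \tag{21}$$

This flow conserves $I(z)=z_x-1/(2|z|^2)$, so $I=\beta$. With $\nu=|z|^2$ we obtain

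$$\frac{d\nu}{d\tau}=-2z_y,\qquad z_x=\beta+\frac1{2\nu},\qquad z_y^2=\frac{4\nu^3-(2\beta\nu+1)^2}{4\nu^2}.$$

Thus $\nu$ decreases to $\nu_0$, where $z_y=0$ and $z_x-1/(2z_x^2)=\beta$. For $z_x<0$ the left side of this equation has its maximum $-3/2$ at $z_x=-1$. There are three possibilities:

- If $\beta<-3/2$, the vortex crosses the axis at $z_x<-1$, which is a fly-by.
- If $\beta>-3/2$, it crosses at $z_x>1/2$, which is a go-around.
- If $\beta=-3/2$, it tends to the saddle $z_*=(-1,0)$, whose eigenvalues are $\pm\sqrt3$.

In the first two cases $\nu_0$ is a simple root and the orbit returns symmetrically to infinity. In every case $|z|>1/2$, which confirms regularity. Equation (20) and dominated convergence give $\theta d/\ell\to-\int z_x|z|^{-4}d\tau$. Changing the variable to $\nu$ yields (7).

To obtain (8), take $|\beta|$ large. The orbit is then a graph $z_x=X(z_y,\beta)$, and $\partial_\beta X=-(dz_y/d\tau)^{-1}$. Hence

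$$\Theta=\int\Big(1+\frac{dz_y}{d\tau}\Big)d\tau=\int_{-\infty}^\infty(\partial_\beta X-1)\,dz_y.$$

We solve $X=\beta+\frac12(X^2+z_y^2)^{-1}$ by Lagrange inversion. Cauchy's estimates justify termwise integration, which gives

$$\Theta=\sum_{n\ge1}\frac{\partial_\beta^n}{2^nn!}\int\frac{dz_y}{(\beta^2+z_y^2)^n}=-\frac{\pi\,\mathrm{sgn}\,\beta}{2\beta^2}\sum_{n\ge0}\frac{(3n+1)!}{(n+1)!\,(n!)^2}\Big(\frac{-1}{8\beta^3}\Big)^n.$$

This is the series (8). Because $\nu_0$ is simple, $\Theta$ is analytic on each side of $-3/2$, and the identity extends as stated.

### D. Trapping

We now work in the frame of the pair, and let $z$ be $a_1/\ell$ rotated through $-\theta(t)$. Let $z_u$ and $z_s$ be the components of $z-z_*$ along the unstable and stable directions. Let $\mathcal B$ be the box $|z_u|,|z_s|<2\delta$, where $\delta$ will be chosen small depending on $N$ and $\epsilon$.

By Sec. III C there are a rescaled time $\tau_1$ and a number $0<\delta'\le\delta^2$ such that $|z_u|,|z_s|\le\delta/2$ at $\tau_1$ whenever $|\beta+3/2|\le\delta'$ and $d$ is large. We follow these solutions for a further physical time $2\pi(N+1)d^2$, or until $z$ leaves $\mathcal B$.

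First we bound the sound. Geometry gives $|a_2|^2-|a_1|^2=d_a^2-2d_a\ell z_x$, while $-2hd=d^2-2d\ell\beta$. Equation (16) therefore implies

$$d_a-d=\ell(z_x-\beta)+O\Big(1+\frac1d\int\mathcal N\,dt\Big).$$

We insert this in the definition of $D$, and use (12) and $2\pi\ell/d=\alpha/\ell^2$:

$$\ell^2D=\alpha\,[\beta-I(z)]+O\Big(\int\ell^2|D|\,\frac{dt}{d^2}\Big)+o(1). \tag{22}$$

Since $z_*$ is a critical point of $I$, the bracket is $O(\delta^2)$ in $\mathcal B$. Gronwall's inequality gives $\ell^2|D|\le C_N\delta^2+o(1)$. For small $\delta$, the motion is thus regular while $z\in\mathcal B$.

Next we follow $z$. On any interval $[\tau,\tau+\Delta]$ with $\Delta\le1$ we restart the definition (17). The direction of $p$ turns at the rate $O(\ell/d)$ per unit of $\tau$. By (14), the differential equation in (21) holds up to $O(\delta^2)+o(1)$, and Duhamel's formula gives

$$z_{u,s}(\tau+\Delta)=e^{\pm\sqrt3\Delta}z_{u,s}(\tau)+O(\delta^2)+o(1). \tag{23}$$

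We choose $\delta$, and then $d$, so that the error is below $\delta/10$. Then $|z_s|$ stays below $\delta$. Moreover, once $|z_u|>\delta$, the coordinate $z_u$ keeps its sign until $z$ leaves $\mathcal B$.

We conclude with a shooting argument of Ważewski's type [14]. Let $\mathcal S_\pm$ be the set of $\beta$ for which $\pm z_u>\delta$ at some time during the period followed. These two sets are disjoint, and they are relatively open by continuous dependence on $h$. The limiting orbits with $\beta=-3/2\pm\delta'$ leave the saddle along opposite unstable branches, so both sets are nonempty.

Two such sets cannot cover an interval. For some $\beta$, therefore, $|z_u|\le\delta$ throughout the period, and nearby values of $\beta$ also keep $z$ in $\mathcal B$. For these solutions (14) shows that $p$ rotates at the rate

$$\frac{\alpha\,(1+O(\delta))}{2\pi d\,\ell^3}=\frac{1+O(\delta)}{d^2}.$$

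The antivortex thus completes at least $N$ turns. This proves the theorem. ∎

## IV. Discussion and conclusions

We have derived the three scenarios from the GPE and found the leading deflection on both sides of the critical impact parameters $\pm(d/2+3\ell/2)$. Impurities with the same polarizability scatter wide pairs identically at this order, whatever their depth and shape.

The formulae account for the signs observed in Ref. [1]: $\theta$ is positive in a fly-by with $h<0$, and negative for small negative $h$. At fixed $h/d\neq\pm1/2$ the deflection is of order $(\xi/d)^2$, and for $|h|\gg d$ its magnitude is $3\alpha d^2/(8h^4)$. By contrast, the three-point-vortex problem is scale invariant [15], so the deflection by a third vortex depends only on $h/d$. For wide pairs at such impact parameters, a density dip alone thus supplies only an $O(\xi^2/d^2)$ effect.

The dip matters more when one vortex passes within a few $\ell$ of it, and the deflection is then of order $(\xi/d)^{2/3}$. Near the saddle, $z_y^2\simeq2(\beta+\frac32)+\frac34(\nu-1)^2$. Hence $\Theta$ diverges as $3^{-1/2}\ln(1/|\beta+\frac32|)$ on the fly-by side, and with twice that coefficient on the go-around side.

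Our results have the following limits. They are asymptotic, with no explicit threshold for $d$. They assume the quiet launch (3), and they follow the outgoing pair for a large but finite multiple of $r_0$. The trapping which we prove holds the vortex at distance $\ell$ for finitely many orbits. We have not proved the fall into the centre of the impurity seen in Ref. [1], although the theorem confines any capture during the encounter to a window of width $o(\ell)$.

The angular momentum balance (16) appears to remain accurate beyond this range. For the capture shown in Ref. [1], with $(h,d)=(-5.8\xi,7.5\xi)$, it places the antivortex at radius $\sqrt{-2hd}=9.3\xi$ when the vortex reaches the centre. The position reported there is $(-9.3\xi,-0.6\xi)$. A proof of this final stage would require a lower bound on the radiated sound.

## Appendix A: Energy

We assume (10), write $U=U_a$, and let $s$ be the distance from $\mathbf x$ to the nearer vortex. We fix a decomposition $u=e^{i\varphi}(U+w)$ which attains (9) within a factor of two. The conserved energy is

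$$E=\tfrac12\int\eta^2|\nabla u|^2+\eta^4(1-|u|^2)^2.$$

### 1. Momentum

The current $j(u)=\mathrm{Im}(\bar u\nabla u)$ equals $v+\nabla(b\cdot\zeta+\varphi+\mathrm{Im}\,\bar Uw)+j'$, where

$$j'=(A^2-1)\big(v+\nabla(b\cdot\zeta)\big)+(|U+w|^2-1)\nabla\varphi+\mathrm{Im}(2\bar w\nabla U+\bar w\nabla w). \tag{A1}$$

As in Ref. [16], the momentum $P(u)$ is the integral of the current after subtracting a square-integrable gradient which makes it integrable. Thus $P=P_a+\int j'$, with $P_a=-2\pi(a_1-a_2)^\perp$.

The last two terms of (A1) have $L^1$ norm $O(\sqrt{\mathcal N\ln d})$. The first differs from $\sum_j(f_j^2-1)v_j$ by $O(r^{-1}\ln d)$ in $L^1$, and each term of this sum is odd about its vortex. Also, $\int(A^2-1)v$ is parallel to $P_a$ by reflection symmetry, and the term containing $\zeta$ contributes $O(r^{-3}\ln d)$. This proves (13) and the angle estimate, with $P$ in place of $p$.

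### 2. Expansion of the energy

Put $G=E-c\cdot P$. Direct expansion gives

$$G(u)=G(U)+\mathrm{Re}\!\int\bar w\mathcal R+\int J\cdot\nabla\varphi+Q+O(\mathcal N^{3/2}+\mathcal N/d), \tag{A2}$$

where

$$\mathcal R=-\nabla\cdot(\eta^2\nabla U)+2\eta^4(A^2-1)U+2ic\cdot\nabla U,\qquad J=\eta^2j(U)-c(A^2-1),$$

$$Q=\int\Pi+\int\left[\eta^4(A^2-1)|w|^2+\eta^2\nabla\varphi\cdot\mathrm{Im}(\bar w\nabla U)\right],$$

$$\Pi=\tfrac12\eta^2|\nabla w+iU\nabla\varphi|^2+2\eta^4(\mathrm{Re}\,\bar Uw)^2.$$

To estimate the linear terms, first set $\eta=1$ and $\zeta=0$. Write $A=f_1f_2\mu$ and $n_j=f_j^2-1$. Because $c=v_2(a_1)=v_1(a_2)$, we have $|\nabla^n(\mu-1)|\lesssim(d+|\mathbf x|)^{-2}(1+s)^{-n}$. The equation for $f$ gives

$$\mathrm{Re}(e^{-i\Phi}\mathcal R)=2A\left[(1-f_1^4f_2^4)\Sigma+n_1n_2+O(\Sigma^2)\right]-2\mu\nabla f_1\cdot\nabla f_2-2\nabla(f_1f_2)\cdot\nabla\mu-f_1f_2\nabla^2\mu.$$

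The imaginary part is $-A^{-1}\nabla\cdot J$, with

$$\nabla\cdot J=\mu^2\left[f_2^2\nabla f_1^2\cdot(v_2-c)+f_1^2\nabla f_2^2\cdot(v_1-c)\right]+f_1^2f_2^2\nabla\mu^2\cdot(v-c).$$

Both parts are $O(d^{-2}(1+s)^{-2})$, and $\nabla\cdot J=O(|\mathbf x|^{-3})$ for $|\mathbf x|\gg d$.

Restoring the impurity adds two kinds of terms. The first kind are exponentially localized at the impurity and of size $r^{-2}$, up to exponentially small contributions. Here we use

$$\nabla\cdot[(\eta^2-1)v+\eta^2\nabla(b\cdot\zeta)]=\nabla\eta^2\cdot(v-b).$$

The second kind are products of $\nabla(b\cdot\zeta)=O(r^{-1}(1+|\mathbf x|)^{-2})$ with $Av$, $\nabla A$, $c$ or itself. Altogether,

$$\|\mathcal R\|_{L^2}+\|\nabla\cdot J\|_{L^2}\lesssim r^{-2},\qquad\|\nabla\cdot J\|_{L^1}\lesssim r^{-2}\ln d.$$

The function $\nabla\cdot J$ has zero mean, so its Fourier transform at wave vector $\mathbf k$ is $O(\min(r^{-2}\ln d,\,d^C|\mathbf k|^{1/2}))$. Its $\dot H^{-1}$ norm is therefore $O(r^{-2}\ln^2d)$. The linear terms in (A2) are thus $O(r^{-2}\sqrt{\mathcal N}\ln^2d)$, which is $O(r^{-5/2})$.

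We next evaluate $G(U)$. Without the impurity it is a function $G_0(d_a)$. The derivative of $U$ with respect to $d_a$ has the form $w+i\varphi U$, with $\|w\|_{H^1}+\|\nabla\varphi\|_{H^1}\lesssim1$. The bound on the linear terms and the variation of $c$ then give $G_0'=2\pi/d_a+O(d^{-2}\ln^2d)$. By (10), $G_0-2\pi\ln d_a$ is constant up to $O(r^{-5/2})$.

The impurity adds to $G(U)$ the amount

$$\tfrac12\int(\eta^2-1)|b|^2+\int(\eta^2-1)\,b\cdot\nabla(b\cdot\zeta)+\tfrac12\int\eta^2|\nabla(b\cdot\zeta)|^2=W,$$

with error $O(r^{-3}\ln d)$. Finally, $c\cdot P_a=2\pi$ and $c\cdot(P-P_a)=2\pi\ln(|P|/|P_a|)+O(r^{-3})$. For a constant $E_d$ we conclude that

$$E=E_d+2\pi\ln|P|+W+Q+O(r^{-5/2}). \tag{A3}$$

### 3. Coercivity

We claim that there are constants $C$ and $R$ such that, for large $d$,

$$Q\ge C^{-1}\mathcal N+\frac{19}{20}\int_{s>R}\Pi. \tag{A4}$$

Together with (A3) and $Q\lesssim\mathcal N$, this proves (12) with $P$ in place of $p$.

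Put $\chi=w+i\varphi U$ and

$$\|\chi\|_*^2=\int_{s>1}\left(|\nabla(\chi/U)|^2+(\mathrm{Re}(\chi/U))^2\right)+\sum_j\min_{\gamma_j\in\mathbb R}\|\chi-i\gamma_jU\|^2_{H^1(|\mathbf x-a_j|<3)}.$$

We first show that $\sqrt{\mathcal N}\lesssim\|\chi\|_*$. Interpolate between $\mathrm{Im}(\chi/U)$ and the constants $\gamma_j$ across $1<s<2$, convolve with $k$, and call the result $\varphi'$. With $w'=\chi-i\varphi'U$ we have

$$\|\nabla\varphi'\|_{H^1}+\|w'\|_{H^1}\lesssim\|\chi\|_*\lesssim\sqrt{\mathcal N}.$$

The identity $i(\varphi-\varphi')U=w'-w$ gives $\|\varphi-\varphi'\|_{H^2}\lesssim\sqrt{\mathcal N}$. Hence $u=e^{i\varphi'}(U+w'+O_{H^1}(\mathcal N))$. By (9), $\sqrt{\mathcal N}\lesssim\|\chi\|_*+\mathcal N$, and the last term can be absorbed.

We next use Theorem 1 of Ref. [11]. It states that, near $\Psi$, the energy renormalized by that of $\Psi$ is at least a constant times the squared distance from $\Psi$ modulo translations and constant phases. The distance used there controls the local $H^1$ norm. Apply the theorem to $e^{i\epsilon\varphi}(\Psi+\epsilon w)$ and let $\epsilon\to0$. It follows that the form $Q_\infty$, defined as $Q$ with $\eta=1$ and $U=\Psi$, is nonnegative. It vanishes only if $\chi$ is a real combination of $i\Psi$, $\partial_x\Psi$ and $\partial_y\Psi$.

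Suppose now that (A4) fails along a sequence with $C,R,d\to\infty$. Divide $(\varphi,w)$ by $\sqrt{\mathcal N}$ and take weak limits around each vortex, after subtracting the local mean of $\varphi$. The coefficients in the second integral of $Q$ are $O((1+s)^{-1}+r^{-1})$. By local compactness, that integral converges to the sum of its values for the two limits.

Lower semicontinuity then forces $Q_\infty=0$ for both limits. Consequently no part of $\int\Pi$ is lost in the limit: $w$ converges strongly in $H^1$ near each vortex, and $\limsup\int_{s>R'}\Pi\to0$ as $R'\to\infty$. Condition (4) excludes the translation modes, so each limit of $\chi$ is a pure phase mode. Hence $\|\chi\|_*/\sqrt{\mathcal N}\to0$, contradicting the bound above. This proves (A4).

## Appendix B: Momentum balance

Let $\rho=|\psi|^2$, $j=j(\psi)$ and $S_{kl}=\mathrm{Re}(\partial_k\bar\psi\,\partial_l\psi)$. Equation (1) gives $\partial_t\rho+\nabla\cdot j=0$ and $dP(\psi)/dt=-\int\rho\nabla V$. For a fixed smooth field $Z$ of compact support it also gives

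$$\frac d{dt}\int Z\cdot j=\int\nabla Z:S+\left(\tfrac12\rho^2-\tfrac14\nabla^2\rho\right)\nabla\cdot Z-\rho Z\cdot\nabla V. \tag{B1}$$

### 1. Positions and angular momentum

Let $R_j=\min(|a_j|,d)/10$. Take $Z=(\nabla H)^\perp$ bounded, with $H$ linear within distance $R_j$ of $a_j(t')$ and zero beyond $2R_j$. While $a_j(t)$ stays within $R_j/2$ of $a_j(t')$, Eq. (A1) gives

$$\int Z\cdot j=\mp2\pi H(a_j)+O(r^{-1}\ln d),$$

with the upper sign for the vortex. On the support of $\nabla Z$ we have $S=v\otimes v+O_{L^1}(1/r)$, and $V$ is exponentially small. The weak form of the point-vortex equations [7] states that $\int\nabla Z:v\otimes v=\mp2\pi c\cdot\nabla H(a_j)$. Therefore

$$\Big|a_j(t)-a_j(t')-\int_{t'}^t c\,dt\Big|\lesssim\sup_{[t',t]}\frac{\ln d}r+\int_{t'}^t\frac{dt}{rR_j}. \tag{B2}$$

For $j=2$, a bounded number of such time intervals covers the whole motion, which proves (15).

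Next take $Z=\mathbf x^\perp$, cut off radially at $|\mathbf x|\sim d^{3/2}$. The right side of (B1) is bounded by $C\int_{|\mathbf x|>d^{3/2}}|\nabla\psi|^2\lesssim\mathcal N+1/d$. By (A1),

$$\int Z\cdot j=\pi(|a_2|^2-|a_1|^2)+O\big(d+d\sqrt{\mathcal N\ln d}+d^{3/2}\mathcal N\big).$$

The error is $O(d)$, which proves (16).

### 2. A test field with small gradient

Fix a time $t'$ and a unit vector $e$, and put $r=r(t')$. We construct a divergence-free field $Y$ which is supported in $|\mathbf x|\lesssim r$, equals $e$ for $|\mathbf x|\le\kappa r$, and vanishes for $s\le\kappa r$. Here $\kappa$ is a small constant. The field will satisfy $|\nabla^nY|\lesssim r^{-n}$ and, in operator norm,

$$\|\nabla Y\|\le\frac{21}{20r}+\frac Cd. \tag{B3}$$

If $r>\kappa d/4$, any smooth cutoff of the stream function $e\cdot\mathbf x^\perp$ on the scale $r$ will do. Otherwise let $L$ be the symmetric traceless matrix with $La_1=e$, whose norm is $1/r$. Let $H_2$ be the quadratic form with $(\nabla H_2)^\perp=-L\mathbf x$. We take $Y$ to have the stream function

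$$H_2(\mathbf x-a_1)\,\lambda_1(|\mathbf x-a_1|)-H_2(\mathbf x)\,\lambda_0(|\mathbf x|).$$

The cutoff $\lambda_1$ equals $1$ on $[r/4,2r]$ and vanishes outside $[\kappa r,r/\kappa]$. The cutoff $\lambda_0$ equals $1$ below $\kappa r$ and vanishes above $r/4$. Both take values in $[0,1]$ and vary slowly in the logarithm of their argument. Then

$$\nabla Y=-(\lambda_1-\lambda_0)L+O\big(1/(r|\ln\kappa|)\big),$$

which gives (B3) for small $\kappa$.

### 3. The force

Consider a time step $t'\le t\le t'+r^{3/2}$. By (B2), the vortices stay within $O(r^{-1/2})$ of the uniformly moving points $a_j(t')+(t-t')c(t')$. In this subsection $v$, $\Phi$ and $b$ refer to those points, and $c=c(t')$. Then

$$\partial_tv+v\cdot\nabla v=\nabla B,\qquad B=\tfrac12|v|^2-c\cdot v.$$

On the support of $Y$ we have $\nabla^nv=O(r^{-1-n})$ and $\nabla^nB=O(r^{-2-n})$. We write $\simeq$ for equality up to $O(r^{-7/2})$ and up to the time derivative of an $O(r^{-2})$ quantity. Either error integrates to $O(r^{-2})$ over the step.

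Define $\sigma=\rho-\eta^2$ and $m=j-\rho v$, and let $\tilde S$ be $S$ with $\nabla\psi$ replaced by $(\nabla-iv)\psi$. Near the support of $Y$, the decomposition of Appendix A takes the form $\psi=\eta e^{i(\Phi+\tilde\varphi)}(1+\omega)$, with $\|\nabla\tilde\varphi\|_{H^1}+\|\omega\|_{H^1}\lesssim1/r$. With $\phi=\tilde\varphi+\mathrm{Im}\,\omega$, this gives

$$\|\sigma\|_{L^2}+\|\nabla\phi\|_{L^2}\lesssim r^{-1},\qquad m=\eta^2\nabla\phi+O_{L^1}(r^{-2}),\qquad \tilde S=\nabla\eta\otimes\nabla\eta+O_{L^1}(r^{-1}). \tag{B4}$$

Combining (B1) with the continuity equation yields the exact identity

$$\begin{aligned}\frac d{dt}\int Z\cdot m=\int\ &\nabla Z:\tilde S+(v\cdot\nabla Z-Z\cdot\nabla v)\cdot m-\rho Z\cdot\nabla(B+V)\\&+\left(\tfrac12\rho^2-\tfrac14\nabla^2\rho\right)\nabla\cdot Z.\end{aligned} \tag{B5}$$

Take $Z=Y$ and put $\Xi=Y\cdot\nabla v-v\cdot\nabla Y$. This field is divergence free and of size $r^{-2}$. Up to exponentially small terms,

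$$\frac d{dt}\Big[e\cdot P(\psi)-\int Y\cdot m\Big]=-\int\nabla Y:\tilde S+\int\rho Y\cdot\nabla B+\int\Xi\cdot m. \tag{B6}$$

We have $P(\psi)-P(u)=\int(\eta^2-1)j(u)$ and $\int Y\cdot\nabla\phi=0$. By (B4), the bracket is therefore $e\cdot P(u)-N_0\,e\cdot b+O(r^{-2})$. We now treat the three terms on the right of (B6), writing $\Xi_0=(e\cdot\nabla v)(0,t')$.

*The density term.* Let $B_0$ be $B$ at time $t'$. Apply (B5) to $Z=[B_0-B_0(0)]Y$ and subtract (B1) for the stationary solution $\eta$. This field satisfies

$$|Z|\lesssim r^{-3}|\mathbf x|,\qquad|\nabla^nZ|\lesssim r^{-2-n},\qquad\nabla\cdot Z=Y\cdot\nabla B_0,\qquad\int Z\cdot\nabla B_0=0.$$

Also $\nabla(B-B_0)=O(r^{-7/2})$. By (B4), $\int Z\cdot m=O(r^{-2})$, and the right side equals $\int\sigma\nabla\cdot Z+O(r^{-7/2})$. Hence $\int\sigma Y\cdot\nabla B\simeq0$. Since $\int Y\cdot\nabla B=0$, we obtain

$$\int\rho Y\cdot\nabla B\simeq\int(\eta^2-1)Y\cdot\nabla B\simeq-N_0\,(e\cdot\dot b+b\cdot\Xi_0). \tag{B7}$$

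*The current term.* Let $g=\lambda\,\Xi_0\cdot\zeta$, where $\lambda$ equals $1$ for $|\mathbf x|\le\kappa r/2$ and vanishes for $|\mathbf x|\ge\kappa r$. By the definition of $\zeta$, the field $(\eta^2-1)\Xi_0+\eta^2\nabla(\Xi_0\cdot\zeta)$ is divergence free. It has a stream function of size $r^{-2}(1+|\mathbf x|)^{-1}$.

Multiplying that stream function by $\lambda$ shows that $\eta^2(\Xi+\nabla g)$ differs from a compactly supported divergence-free field by $O_{L^2}(r^{-5/2})$. Equation (B4) then gives $\int(\Xi+\nabla g)\cdot m\simeq0$. The continuity equation gives $\int\nabla g\cdot(m+\rho v)=\frac d{dt}\int g\sigma\simeq0$. Using $\int v\cdot\nabla g=0$, we find

$$\int\Xi\cdot m\simeq\int\rho\,v\cdot\nabla g\simeq\int(\eta^2-1)\,b\cdot\nabla(\Xi_0\cdot\zeta)=-(\alpha-N_0)\,b\cdot\Xi_0. \tag{B8}$$

The terms in $\dot b$ cancel in (B6), and $-\alpha\,b\cdot\Xi_0\simeq e\cdot F$. Therefore

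$$\frac d{dt}\,e\cdot P(u)\simeq e\cdot F-\int\nabla Y:\tilde S. \tag{B9}$$

*The sound term.* The support of $\nabla Y$ lies at a distance of order $r$ from the impurity, and at least of that order from the vortices. On it,

$$(\nabla-iv)\psi=e^{i\varphi}(\nabla w+iU\nabla\varphi)+O_{L^2}(r^{-3/2}).$$

The tensor $\tilde S$ is positive semidefinite. By (A4), its trace integrates over this region to at most $\frac{40}{19}Q+O(r^{-5/2})$. With (B3),

$$\Big|\int\nabla Y:\tilde S\Big|\le\Big(\frac{42}{19r}+\frac Cd\Big)Q+Cr^{-7/2}. \tag{B10}$$

Equations (B9) and (B10) hold for every unit vector $e$. They show that $P$ varies by $O(r^{-3/2})$ during a step. By (A3), $Q$ then varies by $O(r^{-5/2})$, and $F$ varies by $O(r^{-7/2})$.

Finally, divide the regular interval into successive steps. Let $p$ interpolate $P$ linearly on each complete step, and set $\dot p=F$ on the last, incomplete one. Then $p=P+O(r^{-3/2})$, so the results of Appendix A hold for $p$, and $Q=D+O(r^{-5/2})$. Integrating (B9) over each step and using $42/19<9/4$ gives (14). This proves the proposition. ∎
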